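\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Rm}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cost}{\operatorname{cost}}

\begin{document}
\title{Retarded Energy of Radial Solutions to Energy Subcritical Wave Equation with a Small Integrable Force\footnote{MSC classes: 35L71, 35L05, 35B40.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study real, radial, finite-energy solutions of $\partial_t^2u-\Delta u=-|u|^{p-1}u+F$ in three space dimensions, for $3\le p<5$. When $F=0$, Shen proved that any energy which fails to scatter is ``retarded'': it lags behind the light cone by at least $t^\beta$ for every $\beta<\beta_0(p)=\frac{2(p-2)}{p+1}$. He left open whether such energy exists. We prove that it does, for every $p$ in this range, once an arbitrarily small force in $L^1_tL^2_x$ is allowed. Our solutions have smooth compactly supported data, and the force decays at a polynomial rate. They emit no radiation at all. Their entire energy lags by an amount between $t^{\beta_0}$ and $t^\beta$, where $\beta>\beta_0$ is arbitrary, so Shen's exponent is optimal in the forced class. The proof builds an infinite cascade towards low frequencies, in which weak incoming waves repeatedly double the period of an outgoing wave train. The problem with $F=0$ is not settled here.
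\end{abstract}

\section{Introduction}

\subsection{Background}

Consider real-valued solutions of the Cauchy problem
\[
\left\{\begin{array}{ll}\partial_t^2u-\Delta u=-|u|^{p-1}u+F,&(x,t)\in\Rm^3\times[0,\infty);\\
(u,u_t)|_{t=0}=(u_0,u_1).&\end{array}\right.\quad(CP1)
\]
The energy is
\[
E(t)=\int_{\Rm^3}e(u)\,dx,\qquad e(u)=\frac12|\nabla u|^2+\frac12|u_t|^2+\frac{|u|^{p+1}}{p+1},
\]
and $|E'|\le\sqrt{2E}\,\|F(t)\|_{L^2}$. The natural space for the force is therefore $L^1_tL^2_x$. For such a force and $3\le p<5$, finite-energy data give a unique global solution, and $E(t)$ has a limit. We say that $u$ \emph{scatters} if $(u,u_t)$ approaches a free wave in $\dot H^1\times L^2$ as $t\to+\infty$. The basic question is whether finite energy alone implies scattering.

\paragraph{The energy critical case} For $p=5$ the answer is yes, by the work of Grillakis \cite{grillakis} and Bahouri--G\'erard \cite{bg}. The space-time bound in \cite{bg} depends only on the energy. By the usual stability theory, scattering then persists under every force in $L^1_tL^2_x$.

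\paragraph{Additional assumptions on the data} For $3\le p<5$ and $F=0$, scattering is known under further hypotheses.
\begin{itemize}
\item The conformal conservation law applies when the energy density is integrable against $1+|x|^2$; see Ginibre--Velo \cite{gv}. Yang \cite{yang} and Shen \cite{shen3} lowered the weight.
\item Dodson \cite{dodson1,dodson2} treated all radial data in the critical Sobolev space.
\item For radial data, Shen \cite{shen1} showed that the weight $1+|x|^\kappa$ suffices if $\kappa>\kappa_0(p)=\frac{5-p}{p+1}$. In \cite{shen2} he reached the endpoint, with a condition on the inward energy only.
\end{itemize}

\paragraph{Retarded energy} Shen \cite{shen1} also described every radial finite-energy solution with $F=0$. One part of its energy is carried by a free wave. The rest, the retarded energy, lies in the shell
\[
ct<|x|<t-t^\beta,\qquad c<1,\quad \beta<\beta_0(p)=\frac{2(p-2)}{p+1}=1-\kappa_0(p).
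\]
The solution scatters exactly when the retarded energy is zero. Whether this always happens is listed as open in \cite{shen2}, and we know of no published answer, with or without a force.

\subsection{Main Results}

We measure the force by
\[
\mathcal N_\kappa(F)=\int_0^\infty\big\|(1+t+|x|)^{\kappa/2}F(\cdot,t)\big\|_{L^2(\Rm^3)}\,dt .
\]

\begin{theorem}\label{main}
Let $3\le p<5$ and $\beta_0(p)<\beta<1$. There is $\kappa>0$ with the following property. For any $E>0$ and $\eps>0$ there are radial data $u_0,u_1\in C_c^\infty(\Rm^3)$ and a radial force with $\mathcal N_\kappa(F)\le\eps$ whose solution satisfies the following.
\begin{itemize}
\item[(a)] All of the energy is retarded:
\[
\lim_{t\to+\infty}E(t)=\lim_{t\to+\infty}\int_{t-t^\beta<|x|<t-t^{\beta_0}}e(u)\,dx=E .
\]
\item[(b)] There is no radiation. For every free wave $v$ with data $(v_0,v_1)\in\dot H^1\times L^2$,
\[
\lim_{t\to+\infty}\|(u-v,u_t-v_t)(t)\|^2_{\dot H^1\times L^2}=2E+\|(v_0,v_1)\|^2_{\dot H^1\times L^2}.
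\]
In particular $u$ does not scatter.
\end{itemize}
\end{theorem}

To show that the theorem is sharp, we check that the positive results of \cite{shen1,shen2} survive the addition of a force. The arguments for this are Shen's.

\begin{proposition}\label{positive}
Let $3\le p<5$. Let $u$ be a radial finite-energy solution with radial $F\in L^1_tL^2_x$, and put $w=ru$, $r=|x|$.
\begin{itemize}
\item[(a)] There is $g_+\in L^2(\Rm)$ such that for every $0<\beta<\beta_0(p)$,
\[
\lim_{t\to+\infty}\int_{r>t-t^\beta}|(w_t-w_r)(r,t)-g_+(t-r)|^2\,dr=0 .
\]
\item[(b)] If $\int(1+|x|)^\kappa e(u)|_{t=0}\,dx+\mathcal N_\kappa(F)<\infty$ for some $\kappa>\kappa_0(p)$, then $u$ scatters.
\end{itemize}
\end{proposition}

\begin{remark}
Thus the exponent $\beta_0$ in (a) cannot be increased, and the decay rate $\kappa$ in (b) cannot be taken arbitrarily small. Among the powers $3\le p\le5$, scattering of all finite-energy solutions is stable under integrable forces only for $p=5$.
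\end{remark}

\begin{remark}
Theorem \ref{main} falls short of a counterexample with $F=0$. The force creates the weak incoming waves that drive the cascade and absorbs them after use. It also corrects the errors of our approximations. We expect that the first task could be performed by a slowly decaying tail in the data, but we do not know how to dispense with the other two. The theorem does show that no argument which tolerates an $L^1_tL^2_x$ error can prove scattering for all radial finite-energy data.
\end{remark}

\subsection{The idea}

\paragraph{Transformation to 1D} Near the light cone, $ru$ approximately solves
\begin{equation}\label{model}
\mathbb W_{\tau\sigma}+|\mathbb W|^{p-1}\mathbb W=0,\qquad \tau=t-r,\quad \sigma=-\hbox{const}\cdot(t+r)^{2-p}.
\end{equation}
The outward energy is $\int\mathbb W_\tau^2\,d\tau$, and its flux is a multiple of $|\mathbb W|^{p+1}$. The limit $t\to\infty$ corresponds to $\sigma\to0^-$. So we must move the energy to $\tau=\infty$ in a finite amount of the time $\sigma$. This forces the amplitude to grow, and hence the wavelength as well.

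\paragraph{Expansion} A slowly modulated periodic wave $b\,\Gamma(\varphi)$ obeys Whitham's equations \cite{whitham}, which here are those of a relativistic gas; see \cite{kamchatnov} for this interpretation and \cite{lebeau} for related large-amplitude expansions. We use Khalatnikov's hodograph method \cite{khalatnikov} to write down an expanding flow of finite energy. It carries its energy to $\tau=\infty$, but takes infinitely long to do so. The main observation is that $2b\,\Gamma(\varphi/2)$ has the same energy density and follows the same flow $2^{p+1}$ times faster. If we double the period often enough, the expansion finishes in finite time.

\paragraph{Period doubling} A rapidly oscillating incoming wave replaces the nonlinearity by an average, as with the relaxed controls of Young \cite{young}. The same incoming wave acts on all $N$ wavelengths of the train, so its energy is a fraction of order $1/N$ of the total. We use it to make the equation nearly linear, with a small quadratic term oscillating in time. This term converts a wave into its subharmonic, by running backwards the second harmonic solution of Armstrong, Bloembergen, Ducuing and Pershan \cite{abdp}.

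\paragraph{The role of $p<5$} The train has length about $t^{\beta_0}$. It is thin compared with $t$ exactly when $p<5$, and this leaves room for $N$ to grow like a small power of $t$. The costs of the successive doublings then form a geometric series.

\medskip
Incoming radiation was used to steer a soliton of a focusing equation by Chen, Holmer and S.~Shen \cite{chs}. A cascade towards high frequencies built from a chain of resonances goes back to \cite{ckstt}. Using a force to absorb the errors of an infinite cascade is familiar from C\'ordoba and Mart\'inez-Zoroa \cite{cmz}. We use none of the results of these papers.

\subsection{The Structure of This Paper}

Section 2 sets up approximate solutions of the model equation and their cost. Section 3 constructs the expanding flow, and Section 4 the period doubling. Section 5 combines them to prove Theorem \ref{main}. Proposition \ref{positive} is proved in the Appendix.

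\section{Preliminary Results}

\subsection{Notations}

The constants $C,c>0$, including those in exponents and those implicit in $\lesssim$ and $\simeq$, depend only on $p$. They may change from line to line. We write
\[
f(w)=|w|^{p-1}w,\qquad U(w)=\frac{|w|^{p+1}}{p+1}.
\]
Since $p\ge3$, we have $f\in C^3$. The mean over a period is $\langle\cdot\rangle$. We denote by $\Gamma$ the solution of $\Gamma''+f(\Gamma)=0$ with minimal period $2\pi$ and a maximum at $0$. From here until Section \ref{sec:completion}, $x$ is a real variable.

\subsection{The Model Equation}

Put $\tau=t-r$, $s=t+r$ and $\sigma(s)=-\frac{2^{p-3}}{p-2}s^{2-p}$. If $ru=\mathbb W(\tau,\sigma(s))$, then (CP1) reads
\begin{equation}\label{force}
rF=4\sigma'(s)\Big[\mathbb W_{\tau\sigma}+(1-\tau/s)^{1-p}f(\mathbb W)\Big].
\end{equation}
Given $A,N,L>0$ with $A^2N^2=L$, we rescale by
\begin{equation}\label{scaling}
\mathbb W=A\,W(x,y),\qquad\tau=Lx,\qquad\sigma=\hbox{const}+\frac{y}{NA^{p+1}} .
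\end{equation}
Define
\[
\cR W=N^{-1}W_{xy}+f(W),\qquad\|V\|_N=\|N^{-1}V_x\|_{L^2}.
\]
Then $\mathbb W_{\tau\sigma}+f(\mathbb W)=A^p\cR W$, and
\begin{equation}\label{norms}
\|\mathbb W_\tau\|_{L^2_\tau}=\|W\|_N,\qquad\int\|\mathbb W_{\tau\sigma}+f(\mathbb W)\|_{L^2_\tau}\,d\sigma=\int\|\cR W\|_{L^2_x}\,dy .
\end{equation}
The parameter $N$ will always be large.

\begin{definition}
Let $I$ be an interval. A \emph{path} on $I\times[0,Y]$ is a function $W$ which is Lipschitz, with $W_{xy}$ bounded, on each strip $I\times(y_{i-1},y_i)$ of a finite partition of $[0,Y]$. Its \emph{cost} is
\[
\cost(W)=\int_0^Y\|\cR W\|_{L^2(I)}\,dy+\sum_i\|W(\cdot,y_i+)-W(\cdot,y_i-)\|_N .
\]
For a path \emph{from $V_0$ to $V_1$} we set $W=V_0$ for $y<0$ and $W=V_1$ for $y>Y$, and we include the jumps at $0$ and $Y$ in the cost. A path has \emph{size} at most $K$ if it is supported in $|x|\le K$, and $K$ bounds $Y$, the number of strips, and the values of $|W|,|W_x|,|W_y|,|W_{xy}|$ on each strip and at the end states.
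\end{definition}

\subsection{Extension and Smoothing}

Our paths will first be built on a bounded interval. The next lemma extends them to the line at a price governed by the flux through the end points.

\begin{lemma}\label{extension}
Let $I=[x_-,x_+]$, and let $W$ be a path on $I\times[0,Y]$ of size at most $N^5$. Assume that $\beta_\pm(y)=W(x_\pm,y)$ have no jumps, and put
\[
\mathfrak e=\sum_\pm\Big(N^{-2}\sup|\beta_\pm|^2+N^{-1}\int_0^Y|\beta_\pm|^{p+1}dy\Big).
\]
Then $W$ extends to a path on $\Rm\times[0,Y]$ of size at most $N^C$. The cost increases by at most $1/N$, and
\[
\sup_y\|N^{-1}W_x\|^2_{L^2(\Rm\setminus I)}\lesssim\mathfrak e+N^{-1}.
\]
\end{lemma}

\begin{proof}
The reflection $(x,y)\mapsto(-x,Y-y)$ preserves $\cR$, so it suffices to extend to the right. Solve the Goursat problem
\[
\cR V=0\quad(x\ge x_+),\qquad V(x_+,y)=\beta_+(y),\qquad V(x,0)=\beta_+(0)\,(1-(x-x_+))_+ .
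\]
Multiply by $V_x$ and by $V_y$, and integrate over $[x_+,X]\times[0,y]$. This gives
\begin{align}
\frac1{2N}\int_{x_+}^XV_x^2(x,y)\,dx+\int_0^yU(V(X,y'))\,dy'&\le\frac{\beta_+(0)^2}{2N}+\int_0^YU(\beta_+)\,dy',\label{cons1}\\
\frac1{2N}\int_0^yV_y^2(X,y')\,dy'+\int_{x_+}^XU(V(x,y))\,dx&\le\frac1{2N}\int_0^Y(\beta_+')^2dy'+U(\beta_+(0))\le N^C.\label{cons2}
\end{align}
By \eqref{cons2}, $|V|\le N^C$ uniformly in $x$. Hence the local solution given by Picard iteration is global. By \eqref{cons1}, $\|V(\cdot,y)\|_N^2\lesssim\mathfrak e$.

Let $\ell$ be a large power of $N$. Integrating \eqref{cons2} in $y$, we find $X\in[\ell^2,2\ell^2]$ with
\[
\int_0^YU(V(X,y))\,dy\le N^C\ell^{-2}.
\]
Use $V$ on $[x_+,X]$, and use $V(X,y)(1-(x-X)/\ell)_+$ for $x\ge X$. The only new cost comes from the last layer. By H\"older's inequality it is at most
\[
\frac{1}{N\sqrt\ell}\int_0^Y|V_y(X,y)|\,dy+\sqrt\ell\int_0^Y|V(X,y)|^pdy\le N^C\big(\ell^{-1/2}+\ell^{\frac12-\frac{2p}{p+1}}\big).
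\]
This layer contributes at most $N^C/\ell$ to $\|W\|_N^2$. Here $C$ does not depend on $\ell$, so both quantities are at most $1/(2N)$ for a suitable power $\ell$. The bounds on $V_x$ and $V_y$ follow by integrating the equation.
\end{proof}

\begin{lemma}\label{smoothing}
Let $W$ be a path on $\Rm\times[0,Y]$ from $V_0$ to $V_1$, of size at most $K$, where $K\ge2$. For $0<d<1$ let $W^d$ be its convolution in $y$ with a standard mollifier $\omega_d$ supported in $[-d,d]$. Then $W^d=V_0$ for $y\le-d$, $W^d=V_1$ for $y\ge Y+d$, and
\[
\int_{-2d}^{Y+2d}\|\cR W^d\|_{L^2}\,dy\le\cost(W)+K^Cd .
\]
Moreover $W^d$, $W^d_y$, $W^d_{xy}$, $\cR W^d$ and $\partial_y\cR W^d$ are bounded by $K^Cd^{-2}$.
\end{lemma}

\begin{proof}
Let $[\,\cdot\,]_i$ be the jump at $y_i$, and compute $\cR W$ away from the jumps. Then
\[
\cR W^d=\omega_d*\cR W+\sum_i\omega_d(y-y_i)N^{-1}[W_x]_i+\big(f(W^d)-\omega_d*f(W)\big).
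\]
The last bracket is at most $K^Cd$ when $y$ is at distance more than $d$ from every $y_i$. It is at most $K^C$ otherwise. Outside $[0,Y]$ we have $|\cR W|\le K^C$, and this range contributes $K^Cd$. The pointwise bounds follow by differentiating the mollifier.
\end{proof}

\section{Expansion of a Wave Train}

We look for a phase $\varphi(\tau,S)$ and an amplitude $b(\tau,S)>0$ with
\begin{equation}\label{whitham}
\varphi_\tau\varphi_S=b^{p-1},\qquad(b^2\varphi_\tau)_S+(b^2\varphi_S)_\tau=0 .
\end{equation}
Put $\alpha=4/(p+1)^2$ and $X=\log\tau-\alpha\log S$.

\begin{proposition}\label{flow}
There are $\delta_0,S_0>0$ and a smooth solution of \eqref{whitham} in the region $\{S\ge S_0,\ |X|\le\delta_0\log S\}$, with $\varphi_\tau,\varphi_S>0$ and the following properties.
\begin{itemize}
\item[(i)] We have $Sb^{p+1}\simeq\tau b^2\varphi_\tau^2\simeq\Phi$, where
\[
\frac{e^{-CX^2/\log S}}{\sqrt{\log S}}\lesssim\Phi\lesssim\frac{e^{-cX^2/\log S}}{\sqrt{\log S}} .
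\]
\item[(ii)] The derivatives of $\log\varphi_\tau$ and $\log\varphi_S$ in $(\log\tau,\log S)$ of each positive order are bounded. Also $\tau\partial_\tau\log\varphi_\tau\le-1/4$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\gamma=2/(p-1)$, so that $\alpha=\gamma^2/(\gamma+1)^2$. Write $\xi=\varphi_\tau$ and $\eta=\varphi_S$. Then $b^2=(\xi\eta)^\gamma$, and \eqref{whitham} becomes
\[
\gamma\eta^2\varphi_{\tau\tau}+\gamma\xi^2\varphi_{SS}+2(\gamma+1)\xi\eta\,\varphi_{\tau S}=0 .
\]
Suppose that $\chi(\xi,\eta)$ solves the linear equation
\begin{equation}\label{hodograph}
\gamma\xi^2\chi_{\xi\xi}+\gamma\eta^2\chi_{\eta\eta}-2(\gamma+1)\xi\eta\,\chi_{\xi\eta}=0,
\end{equation}
and that $(\xi,\eta)\mapsto(\tau,S)=(\chi_\xi,\chi_\eta)$ is a diffeomorphism. Then the Legendre transform $\varphi=\tau\xi+S\eta-\chi$ is a solution, because the two Hessians are inverse matrices.

Set $\rho=-\log(\xi\eta)$, $\omega=\log(\xi/\eta)$ and $\chi=-\xi^{-\gamma-1}\eta^{-\gamma}\Phi(\rho,\omega)$. Equation \eqref{hodograph} turns into
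\[
\Phi_{\rho\rho}+(\gamma+1)\Phi_\rho=(2\gamma+1)(\Phi_{\omega\omega}-\Phi_\omega).
\]
With the modified Bessel function $I_0$, one solution is
\[
\Phi=e^{(\omega-(\gamma+1)\rho)/2}\,I_0\Big(\frac\gamma2\sqrt{\rho^2-\frac{\omega^2}{2\gamma+1}}\Big).
\]
Let $\omega_0=\frac{2\gamma+1}{\gamma+1}$, which is less than $\sqrt{2\gamma+1}$. We work in the convex set
\[
\mathcal K=\{\rho\ge\rho_0,\ |\omega-\omega_0\rho|\le\delta_1\rho\},
\]
with $\delta_1$ small and then $\rho_0$ large. The asymptotic expansion $I_0(z)\sim e^z(2\pi z)^{-1/2}(1+\frac1{8z}+\cdots)$ may be differentiated term by term. It gives
\[
\log\Phi=\psi-\tfrac12\log\rho+\varrho,\qquad\psi=\frac{\omega-(\gamma+1)\rho}2+\frac\gamma2\sqrt{\rho^2-\frac{\omega^2}{2\gamma+1}},
\]
where $|\nabla^m\varrho|\le C_m\rho^{-m}$ for $m\ge0$. The function $\psi$ is homogeneous of degree one and strictly concave in $\omega$. Both $\psi$ and $\nabla\psi$ vanish on the ray $\omega=\omega_0\rho$. Hence in $\mathcal K$,
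\[
-\psi\simeq\frac{(\omega-\omega_0\rho)^2}{\rho},\qquad|\nabla\log\Phi|\lesssim\delta_1+\rho_0^{-1},\qquad|\nabla^m\log\Phi|\le C_m\rho^{-1}\quad(m\ge2).
\]
Differentiating $\chi$, we obtain
\begin{equation}\label{map}
\begin{aligned}
S&=e^{(\gamma+1)\rho}\,\big(\gamma\Phi+\Phi_\rho+\Phi_\omega\big),\\
\tau&=e^{(\gamma+1)\rho-\omega}\,\big((\gamma+1)\Phi+\Phi_\rho-\Phi_\omega\big).
\end{aligned}
\end{equation}
So $(\rho,\omega)\mapsto(\log S,\log\tau)$ is an invertible linear map plus a map with small gradient and bounded higher derivatives. It is therefore a bi-Lipschitz diffeomorphism of $\mathcal K$ onto its image, and the derivatives of its inverse are bounded. The central ray is mapped to within $O(\log\rho)$ of the line $X=0$. Hence the image contains a region of the stated form.

Since $b^{p+1}=e^{-(\gamma+1)\rho}$ and $b^2\xi^2=e^{\omega-(\gamma+1)\rho}$, \eqref{map} gives the first part of (i). It also gives $\log S\simeq\rho$ and
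\[
X=-(\omega-\omega_0\rho)(1+O(\delta_1))+O(\log\rho),
\]
which proves the Gaussian bounds. Finally $\log\xi=(\omega-\rho)/2$ and $\log\eta=-(\omega+\rho)/2$. This proves (ii), because $\tau\partial_\tau\log\xi=-1/2$ for the linear part of the map.
\end{proof}

\section{Period Doubling by an Incoming Wave}

\subsection{Averaged Nonlinearities}

Let $\mathfrak m$ be the probability measure with mass $2^p/(2^p+1)$ at a point $z_0>0$ and mass $1/(2^p+1)$ at $-2z_0$. Choose $z_0$ so that $\int f'\,d\mathfrak m=1$. Then
\[
\int f\,d\mathfrak m=0,\qquad c_2:=\frac12\int f''\,d\mathfrak m>0 .
\]
For $h\ge0$ and $|\lambda|\le1$ define
\[
G_{h,\lambda}(W)=\int\Big[\frac{1+\lambda}2f(W+hz)+\frac{1-\lambda}2f(W-hz)\Big]\,d\mathfrak m(z).
\]
We have $G_{0,\lambda}=f$ and $G_{h,\lambda}(0)=0$. Taylor's formula gives
\begin{equation}\label{taylor}
G_{h,\lambda}(W)=h^{p-1}\Big(W+\frac{c_2\lambda}hW^2+O\big(h^{-2}|W|^3\big)\Big),\qquad|W|\le h .
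\end{equation}

The next proposition says that one choice of $h(y),\lambda(y)$ doubles the periods of many different waves at once.

\begin{proposition}\label{doubling}
Let $B$ be sufficiently large and $J\le B$. Let $a_j,\xi_j\in[1/B,B]$ for $1\le j\le J$, with $|\xi_i-\xi_j|\ge1/B$ for $i\ne j$. Then there are
\begin{itemize}
\item a number $1\le Y\le B^C$ and a partition $\{y_i\}$ of $[0,Y]$ into at most $B^C$ intervals;
\item functions $0\le h(y)\le B^C$ and $|\lambda(y)|\le1$, with Lipschitz constants at most $B^C$ on each interval;
\item numbers $\psi_j\in[0,2\pi)$ and functions $P_j(\vartheta,y)$, $4\pi$-periodic in $\vartheta$, such that $P_j$, $\partial_\vartheta P_j$, $\partial_yP_j$, $\partial_\vartheta\partial_yP_j$ are bounded by $B^C$ on each interval,
\end{itemize}
with the following property. Set $P_j=a_j\Gamma(\vartheta)$ for $y<0$ and $P_j=2a_j\Gamma(\vartheta/2+\psi_j)$ for $y>Y$. Then for each $j$,
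\begin{equation}\label{err}
\int_0^Y\sup_\vartheta\big|\xi_j\partial_\vartheta\partial_yP_j+G_{h,\lambda}(P_j)\big|\,dy+\xi_j\sum_i\sup_\vartheta\big|[\partial_\vartheta P_j]_i\big|\le B^{-2},
\end{equation}
where the sum includes the jumps at $0$ and $Y$.
\end{proposition}

\subsection{From the Nonlinear Wave to a Cosine}

Let $\mathfrak m_0$ be the symmetrization of $\mathfrak m$. Put
\[
g(V,\mu)=\frac1{1-\mu}\int f\big((1-\mu)V+\mu z\big)\,d\mathfrak m_0(z)\quad(0\le\mu<1),\qquad g(V,1)=V .
\]
Since $0\notin\operatorname{supp}\mathfrak m_0$, $g$ is $C^3$ on $\Rm\times[0,1]$. It is odd in $V$, and for $a>0$,
\begin{equation}\label{gG}
G_{h,0}(aV)=a(a+h)^{p-1}g(V,\mu),\qquad\mu=\frac h{a+h}.
\end{equation}

\begin{lemma}\label{profiles}
There are $\Omega_\mu>0$ and $2\pi$-periodic functions $V_\mu,Z_\mu$, for $0\le\mu\le1$, such that
\[
\Omega_\mu V_\mu''+g(V_\mu,\mu)=0,\qquad\Omega_\mu Z_\mu''+g_V(V_\mu,\mu)Z_\mu=-\partial_\mu V_\mu'.
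\]
They depend on $\mu$ in a $C^1$ way with values in $C^2$. Moreover $V_0=\Gamma$ and $V_1=\gamma_0\cos$, where $\gamma_0^2=2\langle\Gamma'^2\rangle$.
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{convex}
0<g\le Vg_V\le pg\qquad(V>0).
\end{equation}
The function $f''$ is odd and increasing, and $\mathfrak m_0$ is symmetric. So $g$ is convex for $V\ge0$, which gives $g\le Vg_V$. By homogeneity,
\[
pG_{h,0}(W)-WG_{h,0}'(W)=h\int zf'(W+hz)\,d\mathfrak m_0\ge0\qquad(W\ge0),
\]
which gives the upper bound.

For each $M>0$ there is exactly one $\Omega>0$ for which the solution of $\Omega V''+g(V,\mu)=0$ with $V(0)=M$, $V'(0)=0$ has minimal period $2\pi$. Let $D=\int_{Mz}^Mg(V,\mu)\,dV$. The first integral of the equation gives
\[
\langle V'^2\rangle=\frac{4M^2}{\pi^2}\int_0^1D^{1/2}dz\int_0^1D^{-1/2}dz .
\]
By \eqref{convex}, $M\partial_MD=\int_{Mz}^M(g+Vg_V)\,dV$ lies between $2D$ and $(p+1)D$. Therefore
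\[
M\partial_M\log\langle V'^2\rangle\ge2+1-\frac{p+1}2=\frac{5-p}2>0 .
\]
So there is a unique $M=M(\mu)$ with $\langle V'^2\rangle=\langle\Gamma'^2\rangle$. By the implicit function theorem it is $C^3$ in $\mu$. This defines $V_\mu$ and $\Omega_\mu$.

Let $Z_\mu$ solve the second equation with $Z_\mu(0)=Z_\mu'(0)=0$. The function $V_\mu$ is even about both $0$ and $\pi$, so $Z_\mu$ is odd about $0$. Since $V_\mu'$ solves the homogeneous equation,
\[
\Omega_\mu Z_\mu(\pi)V_\mu''(\pi)=\int_0^\pi V_\mu'\,\partial_\mu V_\mu'=\frac\pi2\,\partial_\mu\langle V_\mu'^2\rangle=0 .
\]
As $V_\mu''(\pi)\ne0$, we get $Z_\mu(\pi)=0$. Thus $Z_\mu$ is also odd about $\pi$, and hence periodic. The regularity in $\mu$ follows from that of the equations.
\end{proof}

\subsection{Proof of Proposition \ref{doubling}}

Order the waves so that $\xi_1<\cdots<\xi_J$. We will choose $h_*$ to be a large power of $B$, and then $Y_1$ to be a large power of $Bh_*$. There are three stages.

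\paragraph{Raising $h$} Let $\lambda=0$, and let $h$ increase linearly from $0$ to $h_*$ in time $Y_1$. For a wave with parameters $(a,\xi)$ put
\[
\mu=\frac h{a+h},\qquad m=(a+h)^{p-1},\qquad\dot\Theta=\frac{m\Omega_\mu}\xi,\qquad\varsigma=\frac{\xi\dot\mu}m,
\]
where dots are $y$-derivatives and $\Theta(0)=0$. Define
\[
P=a\,(V_\mu+\varsigma Z_\mu)(\vartheta+\Theta).
\]
By \eqref{gG} and Lemma \ref{profiles}, the terms of order zero and one in $\varsigma$ cancel. We are left with
\[
|\xi P_{\vartheta y}+G_{h,0}(P)|\lesssim a\xi\big(|\dot\varsigma|+|\varsigma\dot\mu|\big)+am\varsigma^2\le(Bh_*)^CY_1^{-2}.
\]
At the start, $P$ is within $(Bh_*)^C/Y_1$ of $a\Gamma$ in $C^1$. At the end, it is within $(Bh_*)^C/Y_1+Ca^2/h_*$ of a translate of $a\gamma_0\cos\vartheta$.

\paragraph{Resonant conversion} Now keep $h=h_*$ and put $\epsilon=c_2/h_*$. We measure $y$ in units of $h_*^{1-p}$, which does not change the left side of \eqref{err}. By \eqref{taylor}, the expression to be made small is
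\[
\xi P_{\vartheta y}+P+\epsilon\lambda P^2+O(\epsilon^2|P|^3).
\]
We use $J$ consecutive windows of length $B^3/\epsilon$. In the $j$-th window, with $y$ counted from its beginning, set $\lambda=\cos(3y/\xi_j)$. For the $i$-th wave write $\xi=\xi_i$ and take $P=P^0+\epsilon P^1$, where
\[
P^0=2\operatorname{Re}\Big(D_1e^{i(\vartheta+y/\xi)}+D_2e^{i(\vartheta/2+2y/\xi)}\Big).
\]
The product $\lambda(P^0)^2$ is a sum of terms $c_{n,\Omega}e^{i(n\vartheta+\Omega y/\xi)}$, with coefficients quadratic in $D_1,D_2$ and their conjugates. The symbol of $\xi\partial_\vartheta\partial_y+1$ on such a term is $1-n\Omega$. We put
\[
P^1=-\sum_{n\Omega\ne1}\frac{c_{n,\Omega}}{1-n\Omega}\,e^{i(n\vartheta+\Omega y/\xi)} .
\]
Let $D=a_i\gamma_0/2$ and $q_{ij}=3\xi_i/\xi_j$. There are three cases.
\begin{itemize}
\item If $i>j$, the wave is not yet converted. Take $D_2=0$ and $D_1$ constant with $|D_1|=D$. The symbols are $1$ and $-(3\pm2q_{ij})$, where $q_{ij}>3$.
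\item If $i<j$, the wave is already converted. Take $D_1=0$ and $D_2$ constant with $|D_2|=2D$. The symbols are $1$ and $-(3\pm q_{ij})$, where $0<q_{ij}\le3-3B^{-2}$.
\item If $i=j$, the pairs $(n,\Omega)$ are, up to sign,
\[
(0,3),\ (2,5),\ (2,-1),\ (\tfrac32,6),\ (\tfrac32,0),\ (1,7),\ (\tfrac12,-4),\ (1,1),\ (\tfrac12,2).
\]
Only the last two are resonant. They are cancelled if
\[
i\xi\dot D_1+\frac\epsilon2D_2^2=0,\qquad\frac i2\xi\dot D_2+\epsilon D_1\overline{D_2}=0 .
\]
For any real $\theta$, a solution is
\[
D_1=ie^{2i\theta}D\tanh z,\qquad D_2=2e^{i\theta}D\operatorname{sech}z,\qquad z=\frac{2D}\xi(\epsilon y-B^3).
\]
At the end of the window, $D_1=0$ and $|D_2|=2D$. At its beginning $z\le-cB$, so $(D_1,D_2)=(-ie^{2i\theta}D,0)+O(Be^{-cB})$. We choose $\theta$ to match the phase of the wave entering the window.
\end{itemize}
In the first two cases the constants are chosen to continue $P^0$ from the previous window.

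In all cases the nonzero symbols have modulus at least $B^{-2}$, and $|\dot D_1|+|\dot D_2|\le B^C\epsilon$. So $P^1$ and its derivatives are at most $B^C$, and the residual is at most $B^C\epsilon^2$. The jumps between windows are at most $B^C(\epsilon+e^{-cB})$. The total contribution of this stage to \eqref{err} is at most $B^C(\epsilon+e^{-cB})$. At its end the $i$-th wave is within $B^C\epsilon$ of a translate of $2a_i\gamma_0\cos(\vartheta/2)$.

\paragraph{Lowering $h$} Let $\lambda=0$, and let $h$ decrease linearly to $0$ in time $Y_1$. Use the formula of the first stage in the variable $\vartheta/2$, with parameters $(2a_i,\xi_i/2)$ and the appropriate initial phase. The wave ends within $(Bh_*)^C/Y_1$ of a translate of $2a_i\Gamma(\vartheta/2)$.

Altogether the left side of \eqref{err} is at most
\[
B^C\big(h_*^{-1}+e^{-cB}\big)+(Bh_*)^C/Y_1 .
\]
This is at most $B^{-2}$ for our choice of $h_*$ and $Y_1$. All the other bounds are then powers of $B$. \qed

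\subsection{Realization of the Average}

\begin{lemma}\label{realization}
Let $K\ge2$, $1\le Y\le K$, and let $I=[x_-,x_+]$ have length at most $K$. Let $W$ be a path on $I\times[0,Y]$ with at most $K$ strips. Assume that on each strip $|W|$, $|W_y|$, $h$, and the Lipschitz constants of $h$ and $\lambda$ are at most $K$. Then there is a Lipschitz function $H$ on $I\times[0,Y]$ with
\[
|H|\le K^C,\qquad|H_x|\le K^C/N,\qquad|H_y|+|H_{xy}|\le K^CN^4,
\]
such that
\[
\big|\cR(W+H)-N^{-1}W_{xy}-G_{h,\lambda}(W)\big|\le K^C/N .
\]
\end{lemma}

\begin{proof}
Cut $[0,Y]$ into cells of length $N^{-2}$; the last may be shorter. On each cell freeze $h$ and $\lambda$. Then $G_{h,\lambda}(W)$ is a convex combination of four values $f(W+z_l)$. Divide the cell into four parts in proportion to the weights, and let a step function take the value $z_l$ on the $l$-th part. Let $\mathfrak h(y)$ be its moving average over intervals of length $N^{-4}$. Then $|\mathfrak h|\lesssim K$ and $|\mathfrak h'|\lesssim KN^4$. The two functions agree outside a set of measure $O(KN^{-2})$.

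For the step function, the integral of $f(W+\cdot)-G_{h,\lambda}(W)$ over a complete cell without jumps is at most $K^CN^{-4}$. Each other cell contributes at most $K^CN^{-2}$, and there are at most $K+1$ of them in $[0,y]$. Hence
\[
\Big|\int_0^y\big[f(W+\mathfrak h)-G_{h,\lambda}(W)\big]\,dy'\Big|\le K^CN^{-2}.
\]
Define
\[
Z(x,y)=-N\int_{x_-}^x\int_0^y\big[f(W+\mathfrak h)-G_{h,\lambda}(W)\big]\,dy'dx',\qquad H=\mathfrak h+Z .
\]
Then $|Z|+|Z_x|\le K^C/N$ and $|Z_y|+|Z_{xy}|\le K^CN$. Finally,
\[
\cR(W+H)=N^{-1}W_{xy}+G_{h,\lambda}(W)+f(W+\mathfrak h+Z)-f(W+\mathfrak h).\qedhere
\]
\end{proof}

\section{Construction of the Retarded Energy}

\subsection{The Scales}

Let $C_*$ be a large constant depending only on $p$, let $\delta>0$ be small, and put $\nu=C_*\delta<\alpha/4$. Define $q\in[2,2^{p+1}]$ by
\[
q^{\frac\alpha2+\frac1{p+1}-\nu}=2,
\]
and set
\begin{gather*}
S_k=q^k,\qquad R_k=S_k^\delta,\qquad N_k=S_k^\nu=R_k^{C_*},\qquad L_k=S_k^\alpha,\\
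A_k=2^kS_k^{-\frac1{p+1}}=S_k^{\frac\alpha2-\nu},\qquad I_k=[1/R_k,R_k].
\end{gather*}
Then $A_k^2N_k^2=L_k$, as required in \eqref{scaling}. With $\varphi,b$ from Proposition \ref{flow}, the $k$-th state of the cascade is
\[
\mathcal V_k(\tau)=2^kb(\tau,S_k)\,\Gamma\big(2^{-k}\varphi(\tau,S_k)\big),\qquad\tau/L_k\in I_k .
\]
On each side we continue it affinely to zero over an interval of length $L_k$, and by zero after that.

\subsection{One Step of the Cascade}

In this subsection we drop the index $k$ from $R,N,L,A,I$. Put
\[
V^{\rm in}(x)=A^{-1}\mathcal V_k(Lx),\qquad V^{\rm out}(x)=A^{-1}\mathcal V_{k+1}(Lx).
\]

\begin{proposition}\label{step}
There are $C_*$ and $c_*>0$ such that the following holds for all small $\delta$ and all $k\ge k(\delta)$, with $\eps_k=S_k^{-c_*\delta^2}$. We have $\|V^{\rm in}\|_N\simeq1$. There is a path $W$ on $\Rm\times[0,Y]$ from $V^{\rm in}$ to $V^{\rm out}$, with $Y\simeq N$ and of size at most $N^C$, such that
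\[
\cost(W)+\sup_{y\in\Rm}\|N^{-1}W_x(\cdot,y)\|_{L^2(\Rm\setminus I)}\lesssim\eps_k .
\]
\end{proposition}

\begin{proof}
We use three further parameters. First $1/\ell$ is a large power of $R$. Next $B$ is a large power of $1/\ell$. Finally $C_*$ is chosen so that $N$ is a large power of $B$. All these powers depend only on $p$.

\paragraph{The normalized flow} For $(x,z)\in I\times[1,q]$ put
\[
\phi(x,z)=\frac{\varphi(Lx,S_kz)}{2^kN},\qquad a_0(x,z)=S_k^{\frac1{p+1}}b(Lx,S_kz).
\]
These functions solve \eqref{whitham} in the variables $(x,z)$. By Proposition \ref{flow},
\[
a_0^{p+1}\simeq xa_0^2\phi_x^2\simeq\Phi,\qquad R^{-1}\le\Phi\lesssim1,
\]
for $\delta$ small and $k$ large. Hence
\begin{equation}\label{phibounds}
a_0,\ \phi_x,\ \phi_z,\ -\phi_{xx}\ge R^{-C},\qquad|\nabla^m\phi|\le R^C\quad(1\le m\le3).
\end{equation}
If $c_*$ is small, the Gaussian bound also gives
\begin{equation}\label{tail}
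\Phi\lesssim\eps_k^2\quad\hbox{when $x$ is within a bounded factor of $R$ or of $1/R$,}
\end{equation}
and $1/R\le\eps_k^2$. On $I$ we have $V^{\rm in}=a_0\Gamma(N\phi)|_{z=1}$. Averaging $\Gamma'^2$ by one integration by parts, we get
\[
\|V^{\rm in}\|_N^2=\langle\Gamma'^2\rangle\int_Ia_0^2\phi_x^2\,dx+O(R^C/N)\simeq1 .
\]

\paragraph{Straightening the phase} Let $z_*=(1+q)/2$. Divide $I$ into intervals $I^j$ with lengths between $\ell/2$ and $\ell$ and with midpoints $x_j$. Let $\phi_j$ be the affine Taylor polynomial of $\phi$ at $(x_j,z_*)$, and put
\[
a_j=a_0(x_j,z_*),\qquad\xi_j=\phi_x(x_j,z_*).
\]
By \eqref{phibounds}, these numbers satisfy the hypotheses of Proposition \ref{doubling}. Let $h,\lambda,P_j,\psi_j$ be given by that proposition.

Choose $\zeta_j\in C_c^\infty(I^j)$ equal to $1$ on a subinterval $I^j_0$, with
\[
|I^j\setminus I_0^j|\le\ell^{5/4},\qquad|\zeta_j^{(m)}|\lesssim\ell^{-5m/4}\quad(m\le3).
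\]
Choose $\zeta\in C_c^\infty(-1,1)$ equal to $1$ near $0$. For $i=0,1$ define
\[
\Psi^i=\phi+\zeta\Big(\frac{z-z_*}\ell\Big)\sum_j\zeta_j(x)\Big(\phi_j-\phi+\frac{2i\,\psi_j}N\Big),\qquad a^i=(\Psi^i_x\Psi^i_z)^{\frac1{p-1}} .
\]
Taylor's formula gives
\begin{equation}\label{Psibounds}
|\nabla^m(\Psi^i-\phi)|\le R^C\ell^{2-5m/4}\qquad(m\le3).
\end{equation}
In particular $\Psi_x^i$ and $\Psi^i_z$ lie between $R^{-C}$ and $R^C$.

\paragraph{The two expanding paths} Put
\[
W^i=2^ia^i\,\Gamma(2^{-i}N\Psi^i),\qquad\frac{dz}{dy}=\frac{2^{i(p+1)}}N ,
\]
where $z$ runs through $[1,z_*]$ for $i=0$ and through $[z_*,q]$ for $i=1$. In $\cR W^i$ the term containing $\Gamma''$ cancels $f(W^i)$ exactly. Dropping the index $i$ on the right, we obtain
\[
|\cR W^i|\lesssim\frac1{Na}\big|(a^2\Psi_x)_z+(a^2\Psi_z)_x\big|+\frac{|a_{xz}|}{N^2}.
\]
The first term vanishes for $|z-z_*|\ge\ell$, by \eqref{whitham}. Elsewhere it is at most $R^C\ell^{-1/2}/N$, by \eqref{Psibounds}. The second term is at most $R^C\ell^{-2}/N^2$. Hence
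\[
\cost(W^i)\le R^C\big(\ell^{1/2}+\ell^{-2}/N\big)\le1/R .
\]
At the ends of $I$ we have $a^i=a_0$. By \eqref{tail}, the quantity $\mathfrak e$ of Lemma \ref{extension} is $O(\eps_k^2)$ for both paths.

\paragraph{The doubling path} Choose cutoffs $0\le\tilde\zeta_j\le1$ supported in $I^j_0$, equal to $1$ except on two layers of length $N^{-1/2}$, with $|\tilde\zeta_j'|\lesssim N^{1/2}$. Put
\[
W^*(x,y)=\sum_j\tilde\zeta_j(x)\,P_j\big(N\phi_j(x,z_*),y\big).
\]
Consider $N^{-1}W^*_{xy}+G_{h,\lambda}(W^*)$. Where $\tilde\zeta_j=1$, it is the expression in \eqref{err}. Outside the supports it is zero, because $G_{h,\lambda}(0)=0$. On the layers it is at most $B^C$, and the layers have total length $O(BN^{-1/2})$. The same three cases apply to the jumps of $N^{-1}W_x^*$.

Let $H$ be given by Lemma \ref{realization} with $K=B^C$. Regard $W^*+H$ as a path between the states
\[
V^-=\sum_j\tilde\zeta_ja_j\Gamma\big(N\phi_j(\cdot,z_*)\big),\qquad V^+=\sum_j2\tilde\zeta_ja_j\Gamma\big(\tfrac N2\phi_j(\cdot,z_*)+\psi_j\big).
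\]
Summing \eqref{err} over $j$, we find
\[
\cost(W^*+H)\le\sqrt R\,B^{-1}+B^CN^{-1/4}\le1/R .
\]
The boundary values of this path are those of $H$. They have no jumps, and $\mathfrak e\le B^C/N\le1/R$.

\paragraph{Joining the paths} All three paths have size at most $N^5$. Extend them to the line by Lemma \ref{extension}, and run them in the order $W^0$, $W^*+H$, $W^1$. The total length is comparable to $N$. Outside $I$, every state that occurs has norm $O(\eps_k)$. This follows from Lemma \ref{extension} for the paths, and from \eqref{tail} for $V^{\rm in}$ and $V^{\rm out}$. It remains to estimate the four junctions on $I$.

At $z=1$ we have $W^0=V^{\rm in}$ on $I$. At $z=q$ we have $W^1=V^{\rm out}$ on the intersection of $I$ with $(L_{k+1}/L_k)I_{k+1}$. On the rest of $I$ both have norm $O(\eps_k)$, by \eqref{tail}.

At $z=z_*$ we have $W^0=V^-$ and $W^1=V^+$ wherever some $\tilde\zeta_j$ equals $1$. The rest of $I$ has measure $O(R\ell^{1/4})$. On that set, $N^{-1}\partial_x$ of each of these four functions is at most $R^C$. So these two junctions cost at most $R^C\ell^{1/8}\le1/R$.
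\end{proof}

\subsection{Completion of the Proof}\label{sec:completion}

Let $W_k$ be the path of Proposition \ref{step}, with length $Y_k$, for $k\ge k_0$. In the first path, replace the initial state by a smooth compactly supported function of the same size, at distance at most $1/N_{k_0}$ in $\|\cdot\|_N$. We keep the name $\mathcal V_{k_0}$ for it. Apply Lemma \ref{smoothing} with $d_k$ a negative power of $N_k$, so small that the added cost is at most $1/N_k$. Put
\[
\sigma_k=-\sum_{j\ge k}\frac{Y_j+4d_j}{N_jA_j^{p+1}} .
\]
Since $Y_j\simeq N_j$ and $A_j$ grows geometrically, $-\sigma_k\simeq A_k^{-p-1}$. For $\sigma_k\le\sigma\le\sigma_{k+1}$ define
\[
\mathbb W(\tau,\sigma)=A_kW_k^{d_k}(\tau/L_k,y),\qquad y=N_kA_k^{p+1}(\sigma-\sigma_k)-2d_k .
\]
For $\sigma\le\sigma_{k_0}$ put $\mathbb W=\mathcal V_{k_0}$. The pieces fit together, because $\mathbb W=\mathcal V_k$ for $\sigma$ near $\sigma_k$. Let $t_k$ be given by $\sigma(2t_k)=\sigma_k$. For $t\ge t_{k_0}$ set
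\[
w(r,t)=\mathbb W\big(t-r,\sigma(t+r)\big),\qquad u=w/r,
\]
and define $F$ by \eqref{force}.

\paragraph{The train is thin} During the $k$-th step we have $s\simeq T_k$ and $dy/ds\simeq N_k/T_k$, where
\[
T_k=A_k^{\frac{p+1}{p-2}}=S_k^{(\alpha-2\nu)/\beta_0}.
\]
Put
\[
\varkappa_k=L_k/T_k=S_k^{\alpha-(\alpha-2\nu)/\beta_0}.
\]
Because $p<5$ we have $\beta_0<1$. So as $\delta\to0$, the exponent of $\varkappa_k$ tends to a negative number, while the exponent $\nu$ of $N_k$ tends to zero. We fix $\delta$ so small that each of the finitely many quantities $N_k^C\varkappa_k$ below is at most $1/N_k$.

On the support of $w$ we have $|\tau|\le N_k^CL_k$. Thus $|\tau|/s\le N_k^C\varkappa_k$ and $r\simeq t\simeq T_k$. On a slice $t=\hbox{const}$, the variable $y$ differs from its value at $s=2t$ by at most $N_k^C\varkappa_k$. This is much less than $d_{k-1}$, $d_k$ and $d_{k+1}$. Hence the formula for the $k$-th step is valid on the whole slice whenever $t_k\le t\le t_{k+1}$, and $w=\mathcal V_k(t-r)$ for $t$ near $t_k$.

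In particular the data at $t_{k_0}$ are smooth and compactly supported. The function $u$ is Lipschitz and compactly supported in space on bounded time intervals. It is therefore the energy solution with these data and the force $F$.

\paragraph{The force} In \eqref{force}, replace $(1-\tau/s)^{1-p}$ by $1$ and freeze $y$ at its value for $s=2t$. By the pointwise bounds of Lemma \ref{smoothing}, this changes $\cR W_k^{d_k}$ by at most $N_k^C\varkappa_k$. Now \eqref{norms} gives
\[
\int_{t_k}^{t_{k+1}}\|F(t)\|_{L^2(\Rm^3)}\,dt\lesssim\cost(W_k)+N_k^{-1}+N_k^C\varkappa_k\lesssim\eps_k .
\]
Both $T_k$ and $1/\eps_k$ are positive powers of $S_k=q^k$. So for some $\kappa>0$,
\begin{equation}\label{smallforce}
\int_{t_{k_0}}^\infty\|(1+t+r)^{\kappa/2}F\|_{L^2}\,dt\lesssim\sum_{k\ge k_0}T_k^{\kappa/2}\eps_k\longrightarrow0\qquad(k_0\to\infty).
\end{equation}

\paragraph{The energy} Write $w_\tau,w_s$ for the derivatives in the null coordinates. Using $A_k^2\le L_k$ and $A_k^{p+1}=T_k^{p-2}$, we find for $t_k\le t\le t_{k+1}$ that
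\[
\int\Big(w_s^2+\frac{w^2}{r^2}\Big)dr\le N_k^C\varkappa_k^2,\qquad\int\frac{|w|^{p+1}}{r^{p-1}}\,dr\le N_k^C\varkappa_k .
\]
Since $ru_t=w_s+w_\tau$ and $ru_r=w_s-w_\tau-w/r$, the energy in any shell is $4\pi\int w_\tau^2\,dr$ over that shell, up to an error that tends to zero. Also the potential energy tends to zero.

By Proposition \ref{step}, $E(t_k)\simeq1$. By \eqref{smallforce}, $E(t)$ has a limit, and so this limit is comparable to $1$. The same proposition shows that the energy outside $L_k/R_k\le t-r\le L_kR_k$ tends to zero. We have
\[
L_kR_k^{\pm1}=T_k^{\beta_\pm},\qquad\beta_\pm=\beta_0\,\frac{\alpha\pm\delta}{\alpha-2\nu}.
\]
Here $\beta_->\beta_0$ because $2\nu>\delta$, and $\beta_+<\beta$ if $\delta$ was chosen small enough.

Translate $t_{k_0}$ to $0$. Then apply the scaling $u\mapsto\Lambda^{-2/(p-1)}u(x/\Lambda,t/\Lambda)$ to make the limiting energy equal to $E$. The factor $\Lambda$ stays in a compact range independent of $k_0$. So \eqref{smallforce} gives $\mathcal N_\kappa(F)\le\eps$ for large $k_0$. The strict inequalities $\beta_0<\beta_-<\beta_+<\beta$ absorb the translation and the scaling. This proves (a).

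For (b), let $v$ be a free wave. By density and Huygens' principle, all but an arbitrarily small part of its energy stays within a bounded distance of $|x|=t$. By (a), the $\dot H^1\times L^2$ inner product of $(u,u_t)$ and $(v,v_t)$ tends to zero. Since $\|(u,u_t)\|^2_{\dot H^1\times L^2}\to2E$, (b) follows. \qed

\section{Appendix}

We prove Proposition \ref{positive} by following \cite{shen1,shen2}. Constants may now depend on the solution. Put
\[
\tilde F=rF,\qquad\mathcal U=r^{1-p}U(w),\qquad e_0=\tfrac12(w_t^2+w_r^2)+\mathcal U,\qquad e_-=\tfrac12(w_t+w_r)^2+\mathcal U .
\]
The equation gives
\begin{align}
\partial_te_0-\partial_r(w_tw_r)&=\tilde Fw_t,\label{app1}\\
\partial_te_--\partial_r(e_--2\mathcal U)&=-\frac{p-1}r\,\mathcal U+\tilde F(w_t+w_r).\label{app2}
\end{align}
As in \cite{shen1}, their integrated forms are justified by smooth approximation.

\paragraph{Proof of (a)} By \eqref{app1}, the flux through the line $t-r=\tau$ has density $e_-$, and its total is bounded uniformly in $\tau$. Along this line,
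\[
\frac d{dt}(w_t-w_r)=\tilde F-r^{1-p}f(w).
\]
By H\"older's inequality and the flux bound, the integral of $r^{1-p}|w|^p$ along the line from time $t$ to infinity is at most $C(t-\tau)^{-\beta_0/2}$. The integral of $\tilde F$ has $L^2_\tau$ norm at most $C\int_t^\infty\|F\|_{L^2}$. So $w_t-w_r$ converges in $L^2_{\rm loc}(d\tau)$ to a function $g_+$, which lies in $L^2$ by Fatou's lemma. For fixed $M$ and large $t$,
\[
\|w_t-w_r-g_+\|_{L^2(-M\le\tau\le t^\beta)}\le Ct^{(\beta-\beta_0)/2}+C\int_t^\infty\|F\|_{L^2}\,dt'\longrightarrow0 .
\]
By \eqref{app1} again, the energy in $\tau\le-M$ tends to zero as $M\to\infty$, uniformly in $t$. This proves (a).

\paragraph{Proof of (b)} We may assume $\kappa<1$. Multiply \eqref{app2} by $a=(1+t+r)^\kappa$ and integrate in $r$. The boundary term at $r=0$ has a favourable sign. So does the bulk term $(2\partial_ra-\frac{p-1}ra)\,\mathcal U$. Hence $\big(\int ae_-\,dr\big)^{1/2}$ is bounded by its initial value plus $C\mathcal N_\kappa(F)$. The initial value is finite, since $\int_M^\infty w_r^2\,dr\le\int_M^\infty r^2u_r^2\,dr$ for every $M\ge0$. Thus
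\[
\int_0^\infty e_-\,dr\le C(1+t)^{-\kappa}.
\]
Choose $\beta$ with $1-\kappa<\beta<\beta_0$. For $0<\tau<t$, \eqref{app1} gives
\[
\int_0^{t-\tau}e_0(r,t)\,dr\le\int_\tau^te_-(t'-\tau,t')\,dt'+C\int_\tau^\infty\|F\|_{L^2}\,dt' .
\]
Average over $t^\beta/2\le\tau\le t^\beta$. The energy in $r<t-t^\beta$ is then at most $Ct^{1-\kappa-\beta}+o(1)$, which tends to zero. Together with (a), this shows that $w_t+w_r\to0$ and $w_t-w_r-g_+(t-r)\to0$ in $L^2(dr)$. So $u$ scatters to the free wave
\[
v=-\frac1{2r}\int_{t-r}^{t+r}g_+(\tau)\,d\tau .\qquad\qed
\]

\end{document}
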